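\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{commentary}{Commentary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
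\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NA}{N\!A}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\title[Classification of harmonic Riemannian submersions]{Classification of harmonic Riemannian submersions\\ from symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all harmonic Riemannian submersions from a Riemannian symmetric space of noncompact type, or from a connected open subset of one, to an arbitrary Riemannian manifold. Up to isometries, each is locally a horospherical retraction onto the product of a boundary component and a flat orthogonal to the half-sum of the positive restricted roots. The retractions found by Burstall are precisely those with negatively curved target. The classification extends to submersions with parallel tension field, and so also gives all real-valued eigenfunctions in the sense of Gudmundsson--Sobak.
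\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M=G/K$ be a Riemannian symmetric space of noncompact type, with simple restricted roots $\Pi\subset\fa^*$, and let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity. A Riemannian submersion from $M$ is harmonic when its fibres are minimal. By a theorem of Watson \cite{Wat}, such maps are exactly the surjections that commute with the Laplace--Beltrami operators.

For each $\beta\in\Pi$, Burstall \cite[Theorem~3.1]{Bur} constructed a harmonic Riemannian submersion from $M$ onto a rank-one totally geodesic subspace $M_\beta$. With it he finished the proof of Gudmundsson's conjecture that $M$ carries a non-constant harmonic morphism to $\C$.

These maps belong to a larger family. A subset $\Phi\subset\Pi$ and a linear subspace $V$ of $\bigcap_{\beta\in\Phi}\ker\beta$ determine a totally geodesic subspace $M_\Phi\times V$ and a Riemannian submersion
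\[
\pi_{\Phi,V}\colon M\to M_\Phi\times V,
\]
which is harmonic if and only if $\rho(V)=0$ (see \S\ref{sec:examples}). The fibres are familiar. They are the orbits of polar actions studied by Berndt--D\'iaz-Ramos--Tamaru \cite{BDT}, and their minimality for $V=0$ is due to Tamaru \cite{Tam}; see also Dom\'inguez-V\'azquez \cite[\S3]{DV}. Our main result is that there are no further examples, even locally.

\begin{theorem*}[\S\ref{sec:class}]
Let $U\subset M$ be connected and open, and let $\pi$ be a harmonic Riemannian submersion from $U$ to any Riemannian manifold. Then there are $g\in G$ and a unique pair $(\Phi,V)$ with $\rho(V)=0$ such that $\pi$ and $\pi_{\Phi,V}\circ g$ have the same vertical distribution on $U$. If $U=M$, then $\pi=\iota\circ\pi_{\Phi,V}\circ g$ for a local isometry $\iota$.
\end{theorem*}

We prove somewhat more: $M$ may have a Euclidean factor, and the maps $\pi_{\Phi,V}$ with $V$ unrestricted account for all Riemannian submersions with parallel tension field.

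The closest classifications known to us concern foliations that are assumed to be homogeneous and polar. These have been determined in codimension one \cite{BT,Sol}, in codimension two \cite{DL1}, when the sections are flat \cite{BDT} and when $M$ has rank one \cite{DL2}. Here homogeneity and polarity are both conclusions, and neither rank nor codimension is restricted. Without homogeneity, there are results for Euclidean space \cite{GW97}, for submersions from three-dimensional geometries to surfaces \cite{WOL} and for foliations with complex leaves \cite{MN}.

One consequence is a list of all possible targets, together with a characterisation of Burstall's maps.

\begin{theorem*}[\S\ref{sec:laplace}]
Let $M$ have rank $r$. A connected Riemannian manifold is the image of a map from $M$ commuting with the Laplace--Beltrami operators if and only if its universal cover is $M$ or some $M_\Phi\times\R^k$ with $|\Phi|+k<r$. If the image has dimension at least two and negative curvature, the map is one of Burstall's, up to an isometry and a covering.
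\end{theorem*}

We also see that Gudmundsson's conjecture holds with a bounded harmonic morphism, and decide when its dilation can be constant.

\begin{theorem*}[\S\ref{sec:morphisms}]
There is a submersive harmonic morphism from $M$ onto the hyperbolic plane. There is one of constant dilation if and only if some simple restricted root has multiplicity one.
\end{theorem*}

The case of a one-dimensional target settles which real functions are eigenfunctions in the sense of Gudmundsson--Sobak \cite{GS}.

\begin{theorem*}[\S\ref{sec:eigen}]
A non-zero real function $f$ on a connected open subset of $M$ has both $f$ and $f^2$ eigenvectors of the Laplace--Beltrami operator if and only if it is a constant multiple of a real horospherical plane wave.
\end{theorem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure theory}

Our references for this material are \cite[Chapter~VI]{Hel} and \cite[Chapters~VI, VII]{Kna}. All maps are smooth.

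In \S\S\ref{sec:prelim}--\ref{sec:class} we allow $M=M_0\times\R^m$, with $M_0$ of noncompact type or a point. Let $G$ be the product of the identity component of the isometry group of $M_0$ with the translations of $\R^m$. The stabiliser $K$ of a point $o\in M$ is compact. The Lie algebra $\fg$ is reductive, with Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$, and its centre lies in $\fp\cong T_oM$.

The metric on $\fp$ extends to a symmetric bilinear form $B$ on $\fg$, invariant under $G$ and $\theta$, which is a positive multiple of the Killing form on each simple ideal. Then $(\xi,\eta)=-B(\xi,\theta\eta)$ is an inner product for which $\ad X$ is symmetric when $X\in\fp$. Orthogonal complements $\ominus$ refer to this inner product, and Riemannian metrics are written $\la\cdot,\cdot\ra$. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ of $M$ is given on $\fp$ by
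\begin{equation}\label{eq:curv}
R(X,Y)Z=-[[X,Y],Z].
\end{equation}

Let $\fa\le\fp$ be maximal abelian, with restricted root spaces $\fg_\alpha$ of dimension $m_\alpha$, positive roots $\Sigma^+$ and simple roots $\Pi$. Write $H_\nu\in\fa$ for the vector dual to $\nu\in\fa^*$, and put
\[
\rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad \fn=\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha .
\]
The group $\NA$ with Lie algebra $\fn\oplus\fa$ acts simply transitively on $M$. The resulting left-invariant metric on $\NA$ makes $\fa$ and $\fn$ orthogonal, and equals $(\cdot,\cdot)$ on $\fa$ and $\frac12(\cdot,\cdot)$ on $\fn$.

\subsection{Sets of simple restricted roots}

For $\Phi\subset\Pi$, let $\Sigma^+_\Phi$ consist of the positive roots \emph{outside} the span of $\Phi$, and define
\begin{align*}
\fn(\Phi)&=\bigoplus_{\alpha\in\Sigma^+_\Phi}\fg_\alpha,& \fn^\Phi&=\fn\ominus\fn(\Phi),&
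\fa_\Phi&=\bigcap_{\beta\in\Phi}\ker\beta,& \fa^\Phi&=\fa\ominus\fa_\Phi.
\end{align*}
The following extends \cite[Lemma~2.1]{Bur}, by the same argument.

\begin{lem}\label{lem:roots}
Let $\Phi\subset\Pi$.
\begin{enumerate}
\item $\fn(\Phi)$ is an ideal of $\fn\oplus\fa$, and $[\fa_\Phi,\fn^\Phi]=0$.
\item $\sum_{\alpha\in\Sigma^+_\Phi}m_\alpha\alpha$ vanishes on $\fa^\Phi$ and agrees with $2\rho$ on $\fa_\Phi$.
\item If $\Phi\neq\Pi$, then $\rho$ is not identically zero on $\fa_\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $H\in\fa_\Phi$ with $\beta(H)=1$ for all $\beta\in\Pi\setminus\Phi$. Then $\Sigma_\Phi^+$ is the set of roots positive on $H$, while the remaining positive roots vanish on $\fa_\Phi$. This gives (1), (3) and the second half of (2). The reflection in $\beta\in\Phi$ fixes $H$, so it permutes $\Sigma^+_\Phi$ and fixes the sum in (2). That sum therefore vanishes on the vectors $H_\beta$, $\beta\in\Phi$, which span $\fa^\Phi$.
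\end{proof}

\subsection{Boundary components and parabolic subalgebras}\label{sec:parabolic}

The root spaces $\fg_{\pm\beta}$, $\beta\in\Phi$, generate a $\theta$-stable semisimple subalgebra $\fg^\Phi$, whose Iwasawa subalgebra is $\fn^\Phi\oplus\fa^\Phi$. Its simple ideals correspond to the connected components of $\Phi$ in the Dynkin diagram. Set $\fp^\Phi=\fg^\Phi\cap\fp$. The \emph{boundary component} $M_\Phi=\exp(\fp^\Phi)o$ is a totally geodesic symmetric space of noncompact type and rank $|\Phi|$, or a point if $\Phi=\emptyset$.

The centraliser $\fz(\Phi)$ of $\fa_\Phi$ in $\fg$ is reductive. It is the direct sum of the ideals $\fg^\Phi$ and $\fa_\Phi$ and an ideal contained in $\fk$. We have an orthogonal decomposition
\begin{equation}\label{eq:levi}
\fg=\theta\fn(\Phi)\oplus\fz(\Phi)\oplus\fn(\Phi).
\end{equation}
Every parabolic subalgebra of $\fg$ is conjugate under $K$ to some $\fq(\Phi)=\fz(\Phi)\oplus\fn(\Phi)$. We need two classical facts about parabolics. The first is the real case of a theorem of Borel--Tits.

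\begin{prop}[{\cite[\S3]{BoT}}]\label{prop:BT}
Let $\fs\le[\fg,\fg]$ be a subalgebra consisting of $\ad$-nilpotent elements. After conjugating $\fs$ by an element of $K$, there is $\Psi\subset\Pi$ such that $\fn(\Psi)$ contains $\fs$ and $\fq(\Psi)$ contains the normaliser of $\fs$ in $\fg$.
\end{prop}

\begin{prop}[{\cite[\S1.2]{War}, \cite[Chapter~IV, \S2]{Bou}}]\label{prop:tits}
Let $P=Z_K(\fa)AN$. Any subgroup $Q\le G$ containing $P$ is parabolic, and if $g\in G$ satisfies $gPg^{-1}\le Q$, then $g\in Q$.
\end{prop}

\section{Horospherical retractions}\label{sec:examples}

Fix $\Phi\subset\Pi$ and a linear subspace $V\le\fa_\Phi$. We follow the construction of \cite[\S3]{Bur}, where $|\Phi|=1$ and $V=0$. By Lemma~\ref{lem:roots}(1),
\[
\fe_{\Phi,V}=\fn(\Phi)\oplus(\fa_\Phi\ominus V)
\]
is an ideal of $\fn\oplus\fa$, and its orthogonal complement $\fn^\Phi\oplus\fa^\Phi\oplus V$ is a subalgebra. The group of this subalgebra acts simply transitively on the totally geodesic subspace $\exp(\fp^\Phi\oplus V)o\cong M_\Phi\times V$. Orthogonal projection along $\fe_{\Phi,V}$ is a homomorphism, and it integrates to a real-analytic Riemannian submersion
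\[
\pi_{\Phi,V}\colon M\cong\NA\to M_\Phi\times V .
\]
The fibres are the orbits of the connected normal subgroup $E_{\Phi,V}\le\NA$ with Lie algebra $\fe_{\Phi,V}$. We denote the foliation they form by $\cF_{\Phi,V}$.

The tension field of any Riemannian submersion $\pi$ is
\begin{equation}\label{eq:tension}
\tau_\pi=-\sum_i\dd\pi(\nabla_{e_i}e_i),
\end{equation}
where $(e_i)$ is an orthonormal frame of the vertical distribution. For $\pi_{\Phi,V}$, take the $e_i$ left-invariant, and let $X\in\fn^\Phi\oplus\fa^\Phi\oplus V$. The Koszul formula gives $\la\nabla_{e_i}e_i,X\ra=\la[X,e_i],e_i\ra$, so that
\[
\la\tau_{\pi_{\Phi,V}},X\ra=-\trace_{\fe_{\Phi,V}}\ad X .
\]
For $X\in\fn^\Phi$ this is zero, as $\ad X$ is nilpotent. By Lemma~\ref{lem:roots}(2), it is zero for $X\in\fa^\Phi$ and equal to $-2\rho(X)$ for $X\in V$. We have shown:

\begin{prop}\label{prop:examples}
The tension field of $\pi_{\Phi,V}$ is the constant vector field on the Euclidean factor $V$ given by the orthogonal projection of $-2H_\rho$ to $V$. In particular, it is parallel, and $\pi_{\Phi,V}$ is harmonic if and only if $\rho(V)=0$.
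\end{prop}

Distinct pairs give distinct examples.

\begin{lem}\label{lem:unique}
The stabiliser of $\cF_{\Phi,V}$ in $G$ is a parabolic subgroup. If $g\in G$ carries $\cF_{\Phi,V}$ to $\cF_{\Phi',V'}$, then $(\Phi,V)=(\Phi',V')$.
\end{lem}

\begin{proof}
The group $P$ normalises every $\fe_{\Phi,V}$ and so preserves every $\cF_{\Phi,V}$. Thus the stabiliser $Q'$ of $\cF_{\Phi',V'}$ contains both $P$ and $gPg^{-1}$. By Proposition~\ref{prop:tits}, $Q'$ is parabolic and $g\in Q'$, so the two foliations coincide. Their common normal space at $o$ is $\fp^\Phi\oplus V$, which determines $\Phi$ and $V$.
\end{proof}

\section{The classification}\label{sec:class}

Throughout this section, $U\subset M$ is connected and open, and $\pi\colon U\to\bar M$ is a Riemannian submersion, not necessarily onto. Its vertical and horizontal distributions are $\cV$ and $\cH$. We assume that
\begin{equation}\label{eq:H}
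\la\nabla_X\tau_\pi,\dd\pi(X)\ra=0\quad\text{for all }X\in\cH.
\end{equation}
This holds whenever $\tau_\pi$ is parallel, in particular for harmonic $\pi$ and for every $\pi_{\Phi,V}$.

The argument has three stages. Jacobi fields along horizontal geodesics almost determine the shape operators of the fibres. The remaining freedom is recorded by a $B$-isotropic subspace $\fu\le\fg$, which the Maurer--Cartan equation forces to be parallel along each fibre. Finally, $\fu$ generates a nilpotent subalgebra, from which Proposition~\ref{prop:BT} produces $\Phi$ and $V$.

\subsection{Horizontal geodesics}

Each horizontal vector $X$ extends along its fibre to a unique \emph{basic} field, that is, a horizontal field with $\dd\pi(X)$ constant. We call the extension $X$ too. For vertical $v$, let $S_Xv$ be the vertical part of $\nabla_vX$. Then $S_X$ is minus the shape operator of the fibre, so it is symmetric and linear in $X$. By \eqref{eq:tension},
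\begin{equation}\label{eq:trace}
\trace S_X=\la\tau_\pi,\dd\pi(X)\ra .
\end{equation}
Any $g\in G$ with $go=x$ identifies $T_xM$ with $\fp$. We then write $\fp=\fh\oplus\fv$ for the splitting into $\cH_x$ and $\cV_x$.

\begin{lem}\label{lem:shape}
At every point of $U$, and for all $X,Y\in\fh$ and $v\in\fv$:
\begin{enumerate}
\item $\nabla_vX=S_Xv$, so that the basic fields are the parallel normal fields of the fibre;
\item $[[\fh,\fh],\fh]\subset\fh$;
\item $S_XS_Yv=[X,[Y,v]]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the holonomy Jacobi fields of $\pi$, for which see \cite[Chapter~1]{GW}. Let $\gamma(t)=\exp_x(tX)$. For small $t$, $\gamma$ is horizontal, $\pi\circ\gamma$ is a geodesic, and $y\mapsto\exp_y(tX_y)$ maps a neighbourhood of $x$ in its fibre diffeomorphically into the fibre through $\gamma(t)$. The derivative $J(t)$ of this map at $x$ is thus an isomorphism $\cV_x\to\cV_{\gamma(t)}$. Each $J(t)v$ is a Jacobi field, and its covariant derivative is $\nabla_{J(t)v}\gamma'$, with $\gamma'$ extended as a basic field.

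Use parallel transport along $\gamma$ to view $J(t)$ as a map $\fv\to\fp$. By \eqref{eq:curv},
\[
J''=(\ad X)^2J,\qquad J(0)v=v,\qquad J'(0)v=\nabla_vX,
\]
and this equation extends $J$ to all $t\in\R$. For an orthonormal basis $v_1,\dots,v_k$ of $\fv$, set
\[
w(t)=J(t)v_1\wedge\dots\wedge J(t)v_k\in\textstyle\bigwedge^k\fp .
\]
For small $t$ we have $(\log|w|)'=\trace S_{\gamma'}$, which is a constant $c$ by \eqref{eq:H} and \eqref{eq:trace}. So $|e^{-ct}w(t)|=1$ for small $t$, and hence for all $t$ by analyticity.

Now $(\ad X)^2$ is symmetric and non-negative. It follows that $e^{-ct}w(t)$ is a finite sum $\sum_\lambda e^{\lambda t}p_\lambda(t)$, where the $p_\lambda$ are polynomials and the $\lambda$ are \emph{real}. Such a sum is bounded on $\R$ only if it is constant. Therefore $w(t)=e^{ct}w(0)$, which says that
\begin{equation}\label{eq:det}
J(t)\fv=\fv,\qquad\det J(t)=e^{ct}\qquad\text{for all }t\in\R .
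\end{equation}
In particular, $J'(0)$ preserves $\fv$, which is (1), and so does $J''(0)=(\ad X)^2$. Moreover $\cV$ is parallel along every horizontal geodesic, and therefore so is $\cH$. Thus $\cH$ is integrable with totally geodesic leaves, which gives (2).

Write $S=S_X$, and let $L$ be the non-negative square root of $(\ad X)^2$ on $\fv$. For $t>0$,
\[
J(\pm t)=\frac{\sinh tL}{L}\,(L\coth tL\pm S),
\]
where $(\sinh tL)/L$ and $L\coth tL$ mean $t$ and $1/t$ on $\ker L$. The symmetric operators $L\coth tL\pm S$ are positive definite for small $t$, and invertible for all $t>0$ by \eqref{eq:det}. They therefore stay positive definite, and letting $t\to\infty$ gives $L\pm S\ge0$. On the other hand,
\[
0=(\log\det J)''(0)=\trace(L^2-S^2)=\trace\bigl((L-S)(L+S)\bigr).
\]
If a product of two non-negative symmetric operators has zero trace, then it is zero. So $(L-S)(L+S)=0$, and the symmetric part of this equation is $S^2=L^2$. Polarising in $X$, we get
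\begin{equation}\label{eq:sym}
(S_XS_Y+S_YS_X)v=[X,[Y,v]]+[Y,[X,v]].
\end{equation}

Finally, for $v,v'$ tangent to the fibre, (1) gives
\[
\la R(v,v')X,Y\ra=\la S_Xv,S_Yv'\ra-\la S_Xv',S_Yv\ra=-\la[S_X,S_Y]v,v'\ra .
\]
The left side equals $\la R(X,Y)v,v'\ra=-([[X,Y],v],v')$. By (2), $\ad[X,Y]$ preserves $\fv$, so $[S_X,S_Y]v=[[X,Y],v]$. Adding this to \eqref{eq:sym} yields (3).
\end{proof}

\subsection{An isotropic subspace}

We continue to work at one point. Let $\fv_0$ and $\fk_0$ be the centralisers of $\fh$ in $\fv$ and in $\fk$, put $\fv_1=\fv\ominus\fv_0$, and define
\[
\fl=\fh\oplus[\fh,\fh],\qquad\fc=\fv_0\oplus\fk_0,\qquad\fw=\fv_1\oplus[\fh,\fv].
\]
These $\theta$-stable subspaces depend only on $\fh$. We have $\fk_0=\fk\ominus[\fh,\fp]$, and $[\fh,\fh]\perp[\fh,\fv]$ by Lemma~\ref{lem:shape}(2). Hence
\begin{equation}\label{eq:lcw}
\fg=\fl\oplus\fc\oplus\fw
\end{equation}
is orthogonal for both $(\cdot,\cdot)$ and $B$. Here $\fl$ is a subalgebra and $\fc$ is its centraliser in $\fl^\perp$. By invariance of $B$, $\fc$ is also a subalgebra and $[\fl\oplus\fc,\fw]\subset\fw$.

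\begin{lem}\label{lem:kappa}
There is a linear map $\kappa\colon\fv\to\fk$, zero on $\fv_0$ and an isometry from $\fv_1$ onto $[\fh,\fv]$, such that
\begin{equation}\label{eq:kappa}
[X,v]=\kappa S_Xv,\qquad[X,\kappa v]=S_Xv\qquad(X\in\fh,\ v\in\fv).
\end{equation}
The subspace $\fu=\{v-\kappa v\mid v\in\fv_1\}$ is its own $B$-annihilator in $\fw$, and
\[
\fw=\fu\oplus\theta\fu,\qquad[\fh,\fu]=\fu .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shape}(3), $(S_Xv,S_Yv')=([X,v],[Y,v'])$ for all $X,Y\in\fh$ and $v,v'\in\fv$. So $\fv_0$ is the common kernel of the $S_X$, their images span $\fv_1$, and $S_Xv\mapsto[X,v]$ extends to a well-defined isometry $\kappa$ from $\fv_1$ onto $[\fh,\fv]$. Extend $\kappa$ by zero on $\fv_0$. The second identity in \eqref{eq:kappa} is trivial on $\fv_0$, and on the vectors $S_Yv$ it is Lemma~\ref{lem:shape}(3).

As $\kappa$ is an isometry, $\fu$ is $B$-isotropic. Clearly $\fw=\fu\oplus\theta\fu$, so $\fu$ has half the dimension of $\fw$ and is its own annihilator there. Lastly, \eqref{eq:kappa} gives $[X,v-\kappa v]=-(S_Xv-\kappa S_Xv)$, and these vectors span $\fu$.
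\end{proof}

\subsection{Moving along a fibre}

Fix a point of $U$. After composing $\pi$ with an element of $G$, we may take it to be $o$. From now on $\fh$, $\fv$ and \eqref{eq:lcw} refer to $o$. Let $F$ be a small connected neighbourhood of $o$ in its fibre, and identify each $X\in\fh$ with a basic field along $F$.

A \emph{frame} is a map $g\colon F\to G$ with $g(x)o=x$ and $g(o)=1$. Write $\mu=g^{-1}\dd g=\mu_\fk+\mu_\fp$ for its Maurer--Cartan form. Then (see \cite[Chapter~1]{BR}) $\mu_\fp(e)=g^{-1}e$ for $e\in TF$, and
\[
\nabla(g\xi)=g\bigl(\dd\xi+[\mu_\fk,\xi]\bigr)\qquad\text{for }\xi\colon F\to\fp .
\]
Using $g(x)$ to identify $T_xM$ with $\fp$, we obtain $\kappa_x$ and $\fu_x$ from Lemma~\ref{lem:kappa} at each $x\in F$.

\begin{lem}\label{lem:frame}
After shrinking $F$, there is a frame such that $g(x)^{-1}X_x=X$ for all $X\in\fh$ and $x\in F$. For this frame, $\mu=\eta+\omega$, where $\eta$ takes values in $\fc$ and $\omega(T_xF)=\fu_x\le\fw$.
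\end{lem}

\begin{proof}
Start with any frame and put $\xi_X=g^{-1}X\colon F\to\fp$. By Lemma~\ref{lem:shape}(1) and \eqref{eq:kappa}, for $e\in T_xF$,
\begin{equation}\label{eq:dxi}
\dd\xi_X(e)=[\xi_X,\ \kappa_x\mu_\fp(e)+\mu_\fk(e)].
\end{equation}
The second entry of the bracket lies in $\fk$ and does not depend on $X$. Thus the map $\xi\colon F\to\Hom(\fh,\fp)$ is everywhere tangent to the $K$-orbits, so every $K$-invariant polynomial is constant along it. Invariant polynomials separate the orbits of a compact group, and therefore $\xi$ takes values in a single orbit. Near $o$ we can write $\xi=\Ad k\circ\xi(o)$, with $k\colon F\to K$ smooth and $k(o)=1$. Then $gk$ is the required frame.

For this frame the horizontal space at every $x$ is identified with $\fh$, so \eqref{eq:lcw} is the same at all points. Also \eqref{eq:dxi} shows that $\kappa_x\mu_\fp(e)+\mu_\fk(e)\in\fk_0$. Writing $\mu_\fp(e)=v_0+v_1\in\fv_0\oplus\fv_1$, we find $\mu(e)\in v_1-\kappa_xv_1+\fc$. As $\mu_\fp$ maps $T_xF$ onto $\fv$, the result follows.
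\end{proof}

In particular, the $\fu_x$ form a smooth subbundle $\fu$ of $F\times\fw$, since they are the images of a bundle map of constant rank. On $F\times\fw$, consider the connection
\[
D=\dd+\ad\eta .
\]
It preserves $B$, and it commutes with $\ad X$ for $X\in\fh$ because $[\fh,\fc]=0$. The components of the Maurer--Cartan equation in $\fl$, $\fw$ and $\fc$ give, for vector fields $e,f$ on $F$,
\begin{align}
0&=[\omega e,\omega f]_\fl,\label{eq:MC1}\\
D_e(\omega f)-D_f(\omega e)-\omega[e,f]&=-[\omega e,\omega f]_\fw,\label{eq:MC2}\\
R^D(e,f)&=-\ad\bigl([\omega e,\omega f]_\fc\bigr).\label{eq:MC3}
\end{align}

\begin{lem}\label{lem:parallel}
The subbundle $\fu$ is $D$-parallel. At each point, $\fs=\fu+[\fu,\fu]$ is a $B$-isotropic subalgebra of $\fg$, normalised by $\fl$.
\end{lem}

\begin{proof}
Let $T(a,b,c)=B([a,b],c)$, an invariant $3$-form on $\fg$, and set
\[
\psi(e,f,h)=B(D_e(\omega f),\omega h)+\tfrac12T(\omega e,\omega f,\omega h).
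\]
Since $\fu$ is isotropic and $D$ preserves $B$, $\psi$ is skew in $f,h$. By \eqref{eq:MC2}, it is symmetric in $e,f$. These two symmetries force $\psi=0$, just as in the uniqueness proof for the Levi-Civita connection. So, for sections $a,b$ of $\fu$,
\begin{equation}\label{eq:koszul}
B(D_ea,b)=-\tfrac12T(\omega e,a,b).
\end{equation}
Let $X\in\fh$. Then $[X,a]$ and $[X,b]$ are again sections of $\fu$, and
\[
B(D_e[X,a],b)+B(D_ea,[X,b])=0 .
\]
By \eqref{eq:koszul} this reads $T(\omega e,[X,a],b)+T(\omega e,a,[X,b])=0$, and invariance of $T$ turns it into
\[
T([X,\omega e],a,b)=0 .
\]
But $[\fh,\fu]=\fu$, so $T$ vanishes on $\fu$. Recall that $\fu$ is its own annihilator in $\fw$. Hence \eqref{eq:koszul} shows that $D$ preserves $\fu$, and the vanishing of $T$ shows that $[\fu,\fu]_\fw\subset\fu$.

The curvature of $D$ must also preserve $\fu$, so $[[\fu,\fu]_\fc,\fu]\subset\fu$ by \eqref{eq:MC3}. Together with \eqref{eq:MC1}, these inclusions give $[\fs,\fu]\subset\fs$. Thus $\fs$ is the subalgebra generated by $\fu$, and $\fl$ normalises it because $\fh$ preserves $\fu$. Finally, $B(\fs,\fu)=0$ because $B$ and $T$ vanish on $\fu$, and then $B(\fs,[\fu,\fu])=B([\fs,\fu],\fu)=0$.
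\end{proof}

\subsection{Identifying the fibres}

Let $C\le G$ be the connected subgroup with Lie algebra $\fc$.

\begin{lem}\label{lem:identify}
After composing $\pi$ with an element of $K$, there are $\Phi\subset\Pi$ and $V\le\fa_\Phi$ such that
\[
\fh=\fp^\Phi\oplus V,\qquad\fu_o\le\fe_{\Phi,V},\qquad Co\subset E_{\Phi,V}\,o .
\]
\end{lem}

\begin{proof}
We work at $o$. First, $\fs$ is solvable. Otherwise it contains a non-zero semisimple subalgebra, and hence a non-zero $\xi\in[\fg,\fg]$ such that $\ad\xi$ is semisimple with imaginary eigenvalues. Then $B(\xi,\xi)<0$, contradicting Lemma~\ref{lem:parallel}.

So $\fs$ lies in the radical of the Lie algebra $\fm=\fl+\fs$. Since $\fu=[\fh,\fu]$, it even lies in $[\fm,\rad\fm]$. This ideal acts nilpotently in every finite-dimensional representation of $\fm$ \cite[Chapter~I, \S5.3]{Bou}, in particular on $\fg$. By Proposition~\ref{prop:BT}, we may therefore assume that
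\[
\fu\le\fn(\Psi),\qquad\fl\le\fq(\Psi)
\]
for some $\Psi\subset\Pi$.

As $\fl$ is $\theta$-stable, $\fl\le\fq(\Psi)\cap\theta\fq(\Psi)=\fz(\Psi)$. By \eqref{eq:levi}, $\fz(\Psi)$ is orthogonal to $\fu\oplus\theta\fu=\fw$. Hence
\begin{equation}\label{eq:sandwich}
\fl\le\fz(\Psi)\le\fl\oplus\fc,
\end{equation}
and $\fl$ is an ideal of $\fz(\Psi)$. An ideal of a reductive Lie algebra is a sum of simple ideals and a subspace of the centre. From the description of $\fz(\Psi)$ in \S\ref{sec:parabolic}, we conclude that $\fh=\fl\cap\fp=\fp^\Phi\oplus V$, where $\Phi$ is a union of components of $\Psi$ and $V\le\fa_\Psi\le\fa_\Phi$. Thus $\fl=\fg^\Phi\oplus V$ and $\fu\le\fn(\Psi)\le\fn(\Phi)\le\fe_{\Phi,V}$.

By \eqref{eq:sandwich}, $\fa$ normalises $\fc$. So $\fc$ is the sum of its intersections with the weight spaces of $\fa$ and, being $\theta$-stable, satisfies
\[
\fc=\fk_0\oplus\fc_+,\qquad\text{where }\fc_+=\fc\cap(\fn\oplus\fa).
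\]
The connected group with Lie algebra $\fc_+$ therefore has an open orbit through $o$ in the connected manifold $Co$. This orbit is homogeneous, hence complete, and so is all of $Co$. Finally, $\fc_+$ is orthogonal to $\fl$, which contains $\fn^\Phi\oplus\fa^\Phi\oplus V$. Therefore $\fc_+\le\fe_{\Phi,V}$.
\end{proof}

We can now compare $\pi$ with $\pi_{\Phi,V}$. Let $x(t)$ be a curve in $F$ starting at $o$, and solve $z^{-1}z'=\eta(x')$, $z(0)=1$, for a curve $z$ in $C$. A section $a$ along $x(t)$ is $D$-parallel exactly when $\Ad z(a)$ is constant. So Lemma~\ref{lem:parallel} gives $\Ad z(t)\,\fu_{x(t)}=\fu_o$. The curve $n(t)=g(x(t))z(t)^{-1}$ starts at $1$ and satisfies
\[
n^{-1}n'=\Ad z\,(\omega(x'))\in\fu_o\le\fe_{\Phi,V},
\]
so it stays in $E_{\Phi,V}$. Hence $x(t)=n(t)z(t)o\in E_{\Phi,V}\,o$. Both $F$ and this orbit have codimension $\dim\fh$, so $F$ is an open part of a fibre of $\pi_{\Phi,V}$.

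Lemma~\ref{lem:shape}(1) applies to both submersions, so they have the same basic fields along $F$. After shrinking $F$, the submanifolds $\{\exp_y(X_y)\mid y\in F\}$, for small $X\in\fh$, are thus open parts of fibres of both. They fill a neighbourhood of $o$, on which therefore $\cV=\ker\dd\pi_{\Phi,V}$.

We have proved that each point of $U$ has a neighbourhood on which $\cV$ agrees with $\ker\dd(\pi_{\Phi,V}\circ g)$ for some $(\Phi,V)$ and some $g\in G$. These model distributions are real-analytic on $M$, so two that agree on a non-empty open set agree everywhere. As $U$ is connected, a single model serves on all of $U$, and $(\Phi,V)$ is unique by Lemma~\ref{lem:unique}. If $U=M$, then $\pi$ factors through $\pi_{\Phi,V}\circ g$, because the latter has connected fibres. The factor is a local isometry, since both maps are Riemannian submersions. With Proposition~\ref{prop:examples}, this establishes our main result.

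\begin{thm}\label{thm:main}
Let $M$ be a simply connected Riemannian symmetric space of non-positive curvature, $U\subset M$ a connected open set and $\pi\colon U\to\bar M$ a Riemannian submersion. The following are equivalent:
\begin{enumerate}
\item $\pi$ satisfies \eqref{eq:H};
\item $\pi$ has parallel tension field;
\item $\ker\dd\pi=\ker\dd(\pi_{\Phi,V}\circ g)$ on $U$, for some $g\in G$, $\Phi\subset\Pi$ and $V\le\fa_\Phi$.
\end{enumerate}
In this case $(\Phi,V)$ is unique, and $\pi$ is harmonic if and only if $\rho(V)=0$. If moreover $U=M$, then $\pi=\iota\circ\pi_{\Phi,V}\circ g$ for a local isometry $\iota\colon M_\Phi\times V\to\bar M$.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item The proof only uses $\pi$ locally. Thus every Riemannian foliation of $U$ with minimal leaves is the restriction of some $g\cF_{\Phi,V}$ with $\rho(V)=0$.
\item Any isometry of $M$ is the product of an element of $G$ and an isometry that fixes $o$ and preserves $\fa$ and $\Pi$. By Lemma~\ref{lem:unique}, two pairs give congruent foliations exactly when they are related by an isometry of the second kind. In noncompact type these act on $\fa$ as symmetries of the Dynkin diagram.
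\item The curvature assumption is needed: the Hopf fibrations are harmonic, and their horizontal distributions are not integrable. We do not classify harmonic Riemannian submersions in compact type.
\item One cannot replace \eqref{eq:H} by constancy of $|\tau_\pi|$. In half-space coordinates, $(x_1,x_2,y)\mapsto(x_1,y)$ is a Riemannian submersion $H^3\to H^2$ with $|\tau_\pi|=1$, and it is not on our list.
\end{enumerate}
\end{rems}

\section{Applications}\label{sec:applications}

From now on, $M$ is of noncompact type and has rank $r\ge1$.

\subsection{Maps commuting with the Laplace--Beltrami operators}\label{sec:laplace}

By \cite[Theorem~2.1]{Wat}, a surjection $\pi\colon M\to\bar M$ satisfies $\Delta(f\circ\pi)=(\Delta f)\circ\pi$ for all $f\in C^\infty(\bar M)$ precisely when it is a harmonic Riemannian submersion.

\begin{thm}\label{thm:targets}
Let $\bar M$ be a connected Riemannian manifold.
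\begin{enumerate}
\item There is a surjection $M\to\bar M$ commuting with the Laplace--Beltrami operators if and only if the universal cover of $\bar M$ is isometric to $M$ or to some $M_\Phi\times\R^k$ with $|\Phi|+k<r$.
\item If $\dim\bar M\ge2$ and $\bar M$ has negative sectional curvature, any such surjection is $\iota\circ\pi_{\{\beta\},0}\circ g$, with $g\in G$, $\beta\in\Pi$ and $\iota$ a Riemannian covering.
\item If $r=1$, any harmonic Riemannian submersion from a connected open subset of $M$ is constant or a local isometry.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main}, noting that a local isometry from a complete manifold to a connected one is a Riemannian covering. If $\Phi=\Pi$, then $V=0$ and $\pi_{\Phi,V}$ is the identity. Otherwise, $V$ may be any subspace of $\fa_\Phi\cap\ker\rho$, which has dimension $r-|\Phi|-1$ by Lemma~\ref{lem:roots}(3). This gives (1) and (3). For (2), a space $M_\Phi\times V$ of dimension at least two is negatively curved only when $|\Phi|=1$ and $V=0$.
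\end{proof}

\begin{rem}
Modulo $G$, the Riemannian foliations of $M$ with minimal leaves, other than the foliation by points, are thus parametrised by the disjoint union over $\Phi\subsetneq\Pi$ of the Grassmannians of all subspaces of $\R^{r-|\Phi|-1}$. Continuous families occur exactly when $r\ge3$.
\end{rem}

Few of these foliations descend to quotients of $M$.

\begin{cor}
Let $\Gamma\le G$ be a torsion-free discrete subgroup contained in no proper parabolic subgroup, for example a torsion-free lattice. Then any Riemannian foliation of $\Gamma\backslash M$ with minimal leaves lifts to the foliation of $M$ by a product of de Rham factors.
\end{cor}

\begin{proof}
The lift is some $g\cF_{\Phi,V}$. Its stabiliser contains $\Gamma$ and is parabolic by Lemma~\ref{lem:unique}, so it is $G$. A $G$-invariant distribution on $M$ is tangent to a product of de Rham factors. Lattices satisfy the hypothesis by the Borel density theorem.
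\end{proof}

\subsection{Harmonic morphisms}\label{sec:morphisms}

A horizontally conformal submersion with minimal fibres is a harmonic morphism if its dilation is constant along horizontal curves \cite[\S4.5]{BW}.

\begin{thm}\label{thm:morphism}
There is a submersive harmonic morphism from $M$ onto the hyperbolic plane, and hence a bounded non-constant harmonic morphism $M\to\C$. A submersive harmonic morphism from $M$ to the hyperbolic plane with constant dilation exists if and only if $m_\beta=1$ for some $\beta\in\Pi$.
\end{thm}

\begin{proof}
By composing with some $\pi_{\{\beta\},0}$, we reduce the first assertion to the case $r=1$. Scale the metric so that the maximum sectional curvature is $-1$. If $M$ is real hyperbolic, let $Z\subset M$ be a totally geodesic plane. Otherwise, let $Z$ be a complex, quaternionic or Cayley line. In each case $Z$ is a real hyperbolic space of dimension at least two, its normal spaces are Lie triple systems, and $R(v,\xi)\xi=-v$ for $v$ tangent and $\xi$ unit normal to $Z$.

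The nearest-point projection $M\to Z$ therefore has totally geodesic fibres. Move $z\in Z$ with velocity $v$, and move $\xi$ by normal parallel transport. Then $\exp_z(t\xi)$ moves with velocity $\cosh t$ times the parallel translate of $v$, which is orthogonal to the fibre. So the projection is horizontally conformal with dilation $1/\cosh t$, and $t$ is constant along horizontal curves. It is thus a harmonic morphism. Applying the same construction to $Z$, we reach the hyperbolic plane, which is conformally the unit disc.

A submersive harmonic morphism of constant dilation becomes a harmonic Riemannian submersion when the target is rescaled. By Theorem~\ref{thm:targets}(2), there is one to the hyperbolic plane exactly when some $M_{\{\beta\}}$ is two-dimensional. This happens if and only if $m_\beta=1$; see \cite[\S2.3]{Bur}.
\end{proof}

\begin{commentary}
The existence of a non-constant harmonic morphism $M\to\C$ is due to Gudmundsson--Svensson \cite{GSv} when some $m_\beta\ge2$, and to Burstall \cite[Corollary~4.1]{Bur} when some $m_\beta=1$. The first assertion of Theorem~\ref{thm:morphism} only combines Burstall's retraction with projections of a well-known kind; compare \cite{BW,Gud}. It is the second assertion that needs the classification. It shows that the multiplicity hypothesis in Burstall's corollary is necessary if the dilation is to be constant.
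\end{commentary}

\subsection{Eigenfunctions}\label{sec:eigen}

For $\nu\in\fa^*$, define $e_\nu\colon M\to\R$ by $e_\nu(nao)=e^{\nu(\log a)}$. These functions and their $G$-translates are the real \emph{horospherical plane waves}. Proposition~\ref{prop:examples}, applied to $\pi_{\emptyset,\fa}$, recovers the classical formula $\Delta e_\nu=(\nu,\nu-2\rho)e_\nu$. As $e_\nu^2=e_{2\nu}$, each $e_\nu$ is an eigenfunction in the sense of \cite{GS}. In particular the exception of Cayley planes in \cite[Theorem~4.3]{Bur} can be dropped, as is already announced there. Our concern is the converse.

\begin{thm}\label{thm:eigen}
Let $U\subset M$ be connected and open, and let $f\colon U\to\R$ be not identically zero. Then $f$ and $f^2$ are both eigenvectors of $\Delta$ if and only if $f$ is a constant multiple of $e_\nu\circ g$ on $U$, for some $\nu\in\fa^*$ and $g\in G$.
\end{thm}

\begin{proof}
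Suppose that $\Delta f=\lambda f$ and $\Delta f^2=\lambda'f^2$. Then $|\dd f|^2=c^2f^2$, where $c^2=\lambda'/2-\lambda$ and $c\ge0$. If $c=0$, then $f$ is constant and we take $\nu=0$. Otherwise, Gronwall's inequality along curves shows that $f$ has no zeros, and $h=c^{-1}\log|f|$ satisfies
\[
|\dd h|=1,\qquad\Delta h=(\lambda-c^2)/c .
\]
So $h\colon U\to\R$ is a Riemannian submersion with parallel tension field. In Theorem~\ref{thm:main}, the target is one-dimensional only when $\Phi=\emptyset$ and $V=\R H$ for a unit vector $H\in\fa$. Put $b(nao)=(H,\log a)$. The gradients of $h$ and $b\circ g$ are unit normal fields to the same foliation of the connected set $U$. Hence $h\mp b\circ g$ is constant for one choice of sign, and we take $\nu=\pm c(H,\cdot)$.
\end{proof}

\end{document}
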